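# Optimal long-range singlet pairing in the driven Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the repulsive Hubbard chain show that on-site modulations can strengthen singlet-pair correlations by a constant factor over tens of sites. Here we determine the largest pair order that on-site modulations can induce, and prove that it is macroscopic. We start from equilibrium on a hypercubic lattice of any dimension, away from phase coexistence and ferromagnetism, with filling $\nu$ per spin-orbital and entropy $s$ per site. The optimal off-diagonal long-range order is $\nu(1-\nu)-\nu_*(1-\nu_*)$, where $\nu_*$ has binary entropy $s/2$. No number-conserving unitary evolution exceeds this value in any pairing channel. A spin-independent on-site drive approaches it with nearest-neighbour singlets, in a time polynomial in the volume. The optimum is positive for every repulsion and every finite temperature, and at zero entropy it equals Yang's absolute maximum.

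## I. Introduction

Signatures of superconductivity in optically driven solids [1] raise a basic question: how much pair coherence can a drive create in a repulsive electron system that starts in equilibrium? Coulthard, Clark, Al-Assam, Cavalleri and Jaksch [2] showed that a staggered on-site modulation of the Hubbard model suppresses hopping while preserving super-exchange. In their simulations of the quarter-filled chain, the singlet structure factor grows by a factor of more than three, and the enhancement extends over 20–30 sites.

Later work has followed two routes. One analyses approximate Floquet Hamiltonians, by DMRG or mean-field methods [3,4]. The other targets Yang's $\eta$-pairing [5]. It has been studied by exact diagonalisation [6], by dynamical mean-field theory [7], by simulated ramps from a pure band insulator [8], and in open systems [9]. The closest exact results for coherent driving concern heating-induced order [10,11]. On hypercubic lattices that order vanishes as the inverse volume, and the surviving pair order of Ref. [11] requires attraction and unequal sublattices. We know of no proof that on-site driving of a repulsive equilibrium state produces off-diagonal long-range order (ODLRO), and of no sharp entropic limit on the amount.

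In this work we prove both. We keep the Hubbard Hamiltonian, the on-site coupling, the initial states and the singlet operators of Ref. [2], and allow a general waveform. The optimal order then depends only on the initial filling and entropy.

The drive has three stages. Local pulses first convert the entropy deficit of the initial state into a charge modulation. A slowly ramped periodic cycle, whose Floquet Hamiltonian is super-exchange of unlimited range, then converts that modulation into pair coherence. A last pulse places the pairs on nearest-neighbour bonds.

The first stage adapts ideas from data compression, algorithmic cooling and entropy bounds on polarisation transfer [12]. The second uses the swap network of Ref. [13] and extends the superlattice ramp of Ref. [8] to arbitrary mixed states. For this we bound every level spacing along the ramp, using Stieltjes' electrostatic method [14]. We also prove a controllability lemma for spin-independent potentials; related universality questions are studied in Ref. [15].

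Our aim is to establish what is possible in principle. Unlike the drive of Ref. [2], ours is not a single in-gap tone. It creates real doublons, and its amplitude grows with the sample size.

Section II sets up the model. Section III states the result and proves the upper bound, Sec. IV constructs the drive, and Sec. V concludes. The appendices prove four lemmas.

## II. The driven Hubbard model

On the open box $\{1,\dots,L\}^d$, with $L$ even and $V=L^d$ sites, we consider ($\hbar=1$)

$$
H(\tau)=H_{\rm hub}+\sum_j v_j(\tau)\,n_j,\qquad H_{\rm hub}=-tK+UD. \tag{1}
$$

Here $K=\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})$ and $D=\sum_j n_{j\uparrow}n_{j\downarrow}$. The couplings $t,U>0$ are fixed, and only the potentials $v_j(\tau)$ are controlled.

### A. Initial states

The initial state $\rho$ is the Gibbs state of $G=H_{\rm hub}-\mu N$ at temperature $T$. At $T=0$ it is the uniform mixture of ground states. Let $f(T,\mu,B)$ be the limiting free energy per site of $G-BS^z$. The filling and entropy per site are $2\nu=-\partial_\mu f$ and $s=-\partial_Tf$.

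We call $(T,\mu)$ *regular* if $0<\nu<1$ and one of the following holds:

- $T>0$ and $f$ is differentiable at $(T,\mu,0)$.
- $T=0$, $f(0,\cdot,\cdot)$ is differentiable at $(\mu,0)$, and the one-sided derivative $s$ vanishes.

This excludes phase coexistence, ferromagnetism and residual entropy. Some condition is needed, since a saturated ferromagnet can never acquire singlets under Eq. (1).

Regularity holds for $d=1$ at every $T>0$ [16], and in every dimension when $t/T$ is small [17]. For $d=2$ it holds at almost every $(T,\mu)$ with $T>0$, because $f$ is concave and there is no spontaneous magnetisation [18]. For the doped chain at $T=0$ we take it from the Bethe-ansatz thermodynamics [19].

### B. Pair order

For a pair operator on the $2V$ spin-orbitals, define

$$
\Delta^\dagger=\sum_{\alpha<\beta}\varphi_{\alpha\beta}c^\dagger_\alpha c^\dagger_\beta,\qquad \sum_{\alpha<\beta}|\varphi_{\alpha\beta}|^2=V,\qquad \Phi=\frac{\langle\Delta^\dagger\Delta\rangle}{V^2}. \tag{2}
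$$

The maximum of $2V\Phi$ over $\varphi$ is the largest eigenvalue of the two-body density matrix. ODLRO means that $\Phi$ stays positive as $V\to\infty$ [20].

Let $b^\dagger_{ij}=(c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}-c^\dagger_{i\downarrow}c^\dagger_{j\uparrow})/\sqrt2$. Any covering $\mathcal D$ of the box by nearest-neighbour dimers, with any phases $\chi_{ij}$, gives an operator of the form (2):

$$
\Delta^\dagger_{\mathcal D}=\sqrt2\sum_{(ij)\in\mathcal D}e^{i\chi_{ij}}b^\dagger_{ij}. \tag{3}
$$

The phases may, for example, follow a $d$-wave sign pattern.

### C. Elementary pulses

Tile the box by equal cubes, or by dimers and single sites. Let $K_{\mathcal B}$ contain only the bonds inside the tiles. Our drive is assembled from the pulses

$$
e^{-i\sum_j\phi_jn_j},\qquad e^{i\theta D},\qquad e^{i\theta K_{\mathcal B}}. \tag{4}
$$

We call the first a kick.

**Lemma 1** (Appendix A). *For bounded $\theta$, each pulse in Eq. (4) is realised by Eq. (1) to operator-norm accuracy $\zeta$ with a piecewise-constant potential. Its duration, amplitude and number of switchings are polynomial in $V$ and $1/\zeta$.*

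## III. Driving-induced fermion pairing

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. Define $\nu_*\in[0,\tfrac12]$ by $2h(\nu_*)=s$, and set $w_*=\tfrac12-\nu_*$ and

$$
\Phi_*=\nu(1-\nu)-\nu_*(1-\nu_*)=w_*^2-(\nu-\tfrac12)^2. \tag{5}
$$

**Theorem.** *Let $d\ge1$, let $t,U>0$, and let $(T,\mu)$ be regular.*

*(a) For any number-conserving unitary evolutions of $\rho$ and any pair operators (2), $\limsup_{L\to\infty}\Phi\le\Phi_*$.*

*(b) For every $\varepsilon>0$ there is an even $\ell$ with the following property. For every large multiple $L$ of $\ell$ and every operator (3), there is an on-site drive after which that operator has $\Phi\ge\Phi_*-\varepsilon$. The duration, amplitude and number of switchings are $O(V^{c})$, with $c$ an absolute constant.*

*(c) $\Phi_*>0$.*

We prove (c) and (a) in this section, and (b) in Sec. IV. The only information needed about $\rho$ is the following.

**Lemma 2** (Appendix D). *Let $(T,\mu)$ be regular and $\zeta>0$.*

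*(i) As $L\to\infty$, $N/V\to2\nu$ in probability. All but a vanishing weight of $\rho$ lies on eigenvalues at most $e^{-V(s-\zeta)}$.*

*(ii) For all large $\ell$, a cube $C$ of $k=\ell^d$ sites carries a projector $\Pi$ of rank at most $e^{k(s+\zeta)}$ that commutes with $N_C$ and with spin rotations. On its range, $|N_C/k-2\nu|\le\zeta$ and the total spin is at most $\zeta k$. For every multiple $L$ of $\ell$, the average of $\langle\Pi\rangle$ over the cubes tiling the box is at least $1-\zeta$.*

### A. Zero temperature

At $T=0$ we have $\Phi_*=\nu(1-\nu)$, which is Yang's maximum over all states of this filling [20].

For the chain, the observable of Ref. [2] is $P(0)=L^{-1}\sum_{ij}\langle b^\dagger_{i,i+1}b_{j,j+1}\rangle$. Apply (b) to the bonds $(2i-1,2i)$ with $\chi=0$. A $\pi$ kick on every second dimer preserves $b$ on these bonds and reverses its sign on all others. Averaging over the choices of applying or omitting this kick cancels the cross terms. Hence one of the two choices gives

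$$
(\tfrac12\Phi_*-\varepsilon)L\le P(0)\le(\Phi_*+\varepsilon)L, \tag{6}
$$

where the upper bound follows from (a). Equation (6) holds at every regular temperature. For the quarter-filled ground state studied in Ref. [2], $\nu=\tfrac14$, and the lower bound is $(3/32-\varepsilon)L$. The constant-factor enhancement is thus replaced by growth proportional to the length.

### B. Finite temperature

To prove (c) for $T>0$, let $\sigma$ be the state in which each spin-orbital is independently occupied with probability $\nu$. The relative entropy per site of $\rho$ with respect to $\sigma$ tends to $2h(\nu)-s\ge0$. Suppose this limit is zero.

Superadditivity of relative entropy and Pinsker's inequality then show that the nearest-neighbour marginals of $\rho$ converge on average to those of $\sigma$. So $f$ equals the variational free energy of $\sigma$.

Now lower the probabilities of empty and doubly occupied sites in $\sigma$ by $y$, and raise each single-occupancy probability by $y$. The density is unchanged, the energy per site falls by $Uy$, and the entropy changes by $O(y^2)$. This contradicts the Gibbs variational principle. Therefore $s<2h(\nu)$, which is equivalent to $\Phi_*>0$.

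As an example, take $t\ll T\ll U$ and $\nu\le\tfrac12$, where $s\to h(2\nu)+2\nu\ln2$. Equation (5) gives $\Phi_*\approx0.15$ at half filling and $\Phi_*\approx0.019$ at quarter filling. In this limit $\rho$ is a function of $N$ on the doublon-free subspace. Any evolution confined to that subspace, including that of the effective $t$–$J$ model of Ref. [2], leaves it unchanged. Real doublons are therefore necessary here.

### C. Upper bound

A change of one-particle basis brings Eq. (2) to the form $\Delta^\dagger=\sum_{r=1}^V\varphi_ra^\dagger_ra^\dagger_{\bar r}$, with $\varphi_r\ge0$ and $\sum_r\varphi_r^2=V$ [21]. Put

$$
\mathbf X=\Big(\frac{\Delta^\dagger+\Delta}{2},\ \frac{\Delta^\dagger-\Delta}{2i},\ \frac{N-V}{2}\Big).
$$

For a unit vector $\mathbf u$, the operator $\mathbf u\cdot\mathbf X$ is a sum of $V$ independent terms. The $r$th has eigenvalues $0,0,\pm\kappa_r/2$, where $\kappa_r^2=(1-u_3^2)\varphi_r^2+u_3^2$. The mean of $\kappa_r^2$ is one, and $y\mapsto\ln\cosh\sqrt y$ is concave. Thus

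$$
{\rm Tr}\,e^{\xi\,\mathbf u\cdot\mathbf X}=\prod_r\big[2\cosh(\xi\kappa_r/4)\big]^2\le\big[2\cosh(\xi/4)\big]^{2V}.
$$

Optimising Chernoff's bound over $\xi>0$ shows that, for $0<w\le\tfrac12$, at most $e^{2Vh(1/2-w)}$ eigenvalues of $\mathbf u\cdot\mathbf X$ are at least $wV$. None exceeds $V/2$.

Unitary evolution preserves the spectrum of $\rho$. For $w>w_*$, Lemma 2(i) therefore bounds the final probability of $\mathbf u\cdot\mathbf X\ge wV$ by $e^{V[2h(1/2-w)-s+\zeta]}+o(1)$. This tends to zero for small $\zeta$.

The components of $\mathbf X/V$ have norm at most $\tfrac12$ and commutators of norm $O(1/V)$. Take a subsequence that realises $\limsup\Phi$. Along a further subsequence, all joint moments converge to those of a classical random vector $\mathbf x\in\mathbb R^3$.

We have shown that $\mathbf u\cdot\mathbf x\le w_*$ almost surely for each $\mathbf u$, so $|\mathbf x|\le w_*$. Number conservation gives $x_3=\nu-\tfrac12$. Consequently $\Phi\to\mathbb E[x_1^2+x_2^2]\le w_*^2-(\nu-\tfrac12)^2$, which proves (a).

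## IV. Effective super-exchange model

Write $d_j^\dagger=c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}$. Yang's pseudospins are $\eta_j^+=\pm d_j^\dagger$, with opposite signs on the two sublattices, and $\eta^z_j=(n_j-1)/2$ [5]. Their sum $\boldsymbol\eta$ has Casimir $\boldsymbol\eta^2=I(I+1)$ and $z$ component $M=(N-V)/2$.

Split the sites into any two sets $A$ and $B$, with corresponding quantum numbers $I_A,M_A$ and $I_B,M_B$. The operator $W=M_A-M_B$ measures the charge modulation between them.

### A. Floquet analysis

On a dimer, let $|b\rangle=b_{12}^\dagger|0\rangle$ and $|\pm\rangle=(d_1^\dagger\pm d_2^\dagger)|0\rangle/\sqrt2$. Hopping acts as $K|b\rangle=2|+\rangle$ and $K|+\rangle=2|b\rangle$, and annihilates all even-number states orthogonal to these two. The beam splitter $R=e^{i\pi K/4}$ therefore exchanges $|b\rangle$ and $|+\rangle$ up to a phase. Since $D$ is constant in each odd-number sector,

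$$
Q_{12}\equiv D-R^\dagger DR=|+\rangle\langle+|-|b\rangle\langle b|.
$$

This is the super-exchange operator, including its doublon part. If $e_j$ projects onto even occupation and $o_j=1-e_j$, then

$$
Q_{ij}=\big(\tfrac14e_ie_j-\boldsymbol\eta_i\cdot\boldsymbol\eta_j\big)-\big(\tfrac14o_io_j-\mathbf S_i\cdot\mathbf S_j\big). \tag{7}
$$

We use Eq. (7) to define $Q_{ij}$ for all pairs of sites. Because $D$ commutes with $R^\dagger DR$, four elementary pulses give exactly

$$
R\,e^{i\theta D}R\,e^{-i\theta D}=R^2e^{-i\theta Q_{12}}. \tag{8}
$$

Idle sites are unaffected, as the two $D$ pulses cancel on them. The factor $R^2$ maps $c_1^\dagger\to ic_2^\dagger$ and $c_2^\dagger\to ic_1^\dagger$. It thus interchanges $(\boldsymbol\eta_j,\mathbf S_j,e_j)$ between the two sites.

Choose a path that snakes through the box, and apply Eq. (8) alternately on its odd and even bonds. In $V$ layers the contents of every two sites meet exactly once, and their order is reversed [13]. After $2V$ layers every pair has met twice, and the swaps multiply to $(-1)^N$. The remaining factor contains $e^{-i\theta Q_{ij}}$ twice for every pair. Moreover,

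$$
\sum_{i<j}Q_{ij}=-\tfrac12\boldsymbol\eta^2+\Gamma,
$$

where $\Gamma$ is built from the $e_j$ and $\mathbf S_j$, and so commutes with every $\boldsymbol\eta_j$.

One *cycle* consists of these $2V$ layers with $\theta=\delta\lambda/V$, followed by the kick $e^{i\delta(1-\lambda)M_A}$. The norms of the exponents sum to $O(\delta V)$. Up to an error $O(\delta^2V^2)$, and a factor commuting with every $\boldsymbol\eta_j$, the cycle therefore equals $e^{-i\delta H_{\rm eff}(\lambda)}$ with

$$
H_{\rm eff}(\lambda)=-\frac{\lambda}{V}\boldsymbol\eta^2-(1-\lambda)M_A. \tag{9}
$$

The commuting factor has no effect on pseudospin observables, and we drop it.

### B. Adiabatic ramp

Equation (9) conserves $I_A$, $I_B$ and $M$, and acts identically on all copies of a sector with these labels. A sector has basis states indexed by

$$
r=\min(I_A-M_A,\ I_B+M_B)\in\{0,\dots,m\},\qquad m\le V/2,
$$

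and $M_A={\rm const}-r$.

**Lemma 3** (Appendix B). *For every $g\ge0$, consecutive eigenvalues of $-\boldsymbol\eta^2+gr$ in a sector differ by at least $1/m$.*

All gaps of $H_{\rm eff}$ within a sector are thus at least $2\lambda/V^2$. Since $0\le\boldsymbol\eta^2\le V^2$, Weyl's inequality also bounds them below by $1-\lambda-\lambda V$. Using the first bound for $\lambda\ge1/(4V)$ and the second otherwise, all gaps are at least $\gamma=1/(2V^3)$.

Ramp $\lambda$ linearly from 0 to 1 in an effective time $\tau_{\rm r}$. For a linear path and a simple eigenvalue, Theorem 3 of Ref. [22] bounds the error in the transported eigenprojector by

$$
\frac1{\tau_{\rm r}}\Big(\frac{2\|H'_{\rm eff}\|}{\gamma^2}+\frac{7\|H'_{\rm eff}\|^2}{\gamma^3}\Big).
$$

Here $\|H'_{\rm eff}\|\le V$, and a sector has at most $V$ levels. Taking $\tau_{\rm r}=V^{12}$ therefore gives ideal adiabatic transport, up to phases, with operator-norm error $O(V^{-1/2})$. Dividing the ramp into $n_{\rm c}=V^{27}$ cycles, with $\delta=\tau_{\rm r}/n_{\rm c}$, adds an error $O(\tau_{\rm r}^2V^2/n_{\rm c})=O(1/V)$.

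At $\lambda=0$ the $r$th level from the bottom is the basis state $r$. At $\lambda=1$ it is the state with $I=I_A+I_B-r$. Now $2r\le I_A+I_B-W$ and $I_A+I_B\ge W$, so

$$
I_{\rm final}\ge W_{\rm initial}. \tag{10}
$$

Both sides are diagonal in the initial basis. Equation (10) is therefore an operator inequality, valid for arbitrary superpositions and mixtures.

Since $\eta^+\eta^-=I(I+1)-M(M-1)\ge I^2-M^2$, every initial state with $\langle W\rangle\ge0$ obeys

$$
\langle\eta^+\eta^-\rangle_{\rm final}\ge\langle W\rangle_{\rm initial}^2-\langle M^2\rangle-o(V^2). \tag{11}
$$

### C. Preparation and read-out

It remains to make $\langle W\rangle$ as large as the entropy allows. The Fock space of a cube of $k$ sites is $\bigoplus_{N,S}\mathcal M_{N,S}\otimes\mathbb C^{2S+1}$. Counting states with $S^z=S$ and $S^z=S+1$ gives

$$
\dim\mathcal M_{N,S}=\frac{2S+1}{k+1}\binom{k+1}{N/2-S}\binom{k+1}{N/2+S+1}. \tag{12}
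$$

**Lemma 4** (Appendix C). *Choose any special unitary on each $\mathcal M_{N,S}$ with $2S\le\min(N-2,\,2k-2-N)$, and the identity on the others. The resulting operator is a finite product of pulses (4) on the cube.*

By part (c) we can fix $w$ with $|\nu-\tfrac12|<w<w_*$. Then $2h(\tfrac12-w)>s$. In each cube, assign $\lfloor ak\rfloor$ sites to a set $A_C$ and the rest to $B_C$, where

$$
a=\frac12+\frac{2\nu-1}{4w}\in(0,1).
$$

This choice ensures $a(1+2w)+(1-a)(1-2w)=2\nu$. Let $A$ and $B$ be the unions of these sets over all cubes.

Consider a sector $(N,S)$ that meets the range of $\Pi$ in Lemma 2. Define a *target subspace* of $\mathcal M_{N,S}$ as follows. The set $A_C$ has spin zero and a fixed even electron number within 2 of $(1+2w)|A_C|$. The set $B_C$ has spin $S$ and holds the remaining $(1-2w)|B_C|+O(\zeta k+1)$ electrons.

On this subspace the cube's contribution to $W$ is $wk+O(\zeta k+1)$. By Eq. (12), Stirling's formula and the symmetry $h(x)=h(1-x)$, its dimension is

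$$
\exp\big\{k\,[\,2h(\tfrac12-w)+o(1)\,]\big\}
$$

uniformly over these sectors as $\zeta\to0$ and $k\to\infty$.

For small $\zeta$ and large $k$, this exceeds the rank of $\Pi$, and all these sectors satisfy the condition of Lemma 4. There is then one finite pulse sequence that maps the range of $\Pi$ into the target subspaces. It does not depend on $L$, and we apply it to all cubes simultaneously.

Outside the range of $\Pi$, a cube contributes at least $-k/2$ to $W$. Lemma 2(ii) therefore gives

$$
\langle W\rangle/V\ge w-O(\zeta+1/k).
$$

We now run the ramp. By Eq. (11) and Lemma 2(i),

$$
\langle\eta^+\eta^-\rangle/V^2\ge w^2-(\nu-\tfrac12)^2-O(\zeta+1/k)-o(1). \tag{13}
$$

Finally, on each dimer of $\mathcal D$ apply $c_1^\dagger\to(c_1^\dagger+c_2^\dagger)/\sqrt2$ and $c_2^\dagger\to(c_1^\dagger-c_2^\dagger)/\sqrt2$. This is $R$ between two kicks, and it sends

$$
\eta_1^++\eta_2^+=\pm(d_1^\dagger-d_2^\dagger)\ \longrightarrow\ \pm\sqrt2\,b^\dagger_{12}.
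$$

A further kick sets the phases, so that $\eta^+\to\Delta^\dagger_{\mathcal D}$. Equation (13) becomes a lower bound on $\Phi$. It exceeds $\Phi_*-\varepsilon$ if we choose, in this order, $w$ close to $w_*$, $\zeta$ small, $\ell$ large and $L$ large.

The whole protocol has $O(V^{28})$ pulses. Realising each to accuracy $V^{-29}$ by Lemma 1 completes the proof of (b).

The order can also be stored without driving. Since $[H_{\rm hub},\eta^+]=U\eta^+$ [5], the undriven model conserves $\eta^+\eta^-$ exactly. The drive may be switched off after the ramp for any length of time, and the read-out still yields the same singlet order.

## V. Conclusions

We have shown that on-site driving turns every regular equilibrium state of the repulsive Hubbard model into a state with nearest-neighbour singlet ODLRO. The best attainable order is exactly Eq. (5). The proof controls the full dynamics of Eq. (1) and assumes nothing about thermalisation.

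The cost of the protocol is not sharp. Our polynomial bounds have large exponents and do not describe a practical pulse sequence. Some growth with $L$ is unavoidable. The potential can be absorbed into hopping phases, so the Lieb–Robinson velocity is independent of its amplitude, and an initially short-range-correlated state needs a time at least proportional to $L$ [23]. Whether that scale can be reached remains open. So does the question of what a single in-gap tone of fixed amplitude can achieve.

## Appendix A: Elementary pulses

We prove Lemma 1. Constants may depend on $t$, $U$, $d$ and the bound on $\theta$.

A kick with $|\phi_j|\le\pi$ is produced by $v_j=v_0\phi_j/\pi$ acting for a time $\pi/v_0$. The error due to $H_{\rm hub}$ is $O(V/v_0)$.

Next, label the tiles by integers in $\{0,\dots,4d\}$ so that adjacent tiles have different labels. Two labels suffice for cubes, and a greedy choice works for dimers and single sites. Set $v_j$ equal to $v_0$ times the label of its tile.

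In the frame rotating with this potential, the static part of the Hamiltonian is $-tK_{\mathcal B}+UD$. Hopping between tiles oscillates at nonzero multiples of $v_0$, and its time integral has norm $O(V/v_0)$. One integration by parts in Duhamel's formula shows that the evolution equals $e^{-i\tau(-tK_{\mathcal B}+UD)}$ up to $O(V(1+V\tau)/v_0)$. A kick undoes the change of frame.

Single-site tiles give $e^{-i\tau UD}$. As $D$ has integer spectrum, this yields any $e^{i\theta D}$ in a time at most $2\pi/U$. For $\theta>0$, Trotter's formula then gives

$$
e^{i\theta K_{\mathcal B}}=\Big[e^{-i\frac{\theta}{nt}(-tK_{\mathcal B}+UD)}\,e^{i\frac{\theta U}{nt}D}\Big]^n+O(V/n).
$$

Conjugation by a $\pi$ kick on one sublattice reverses the sign of $\theta$. Taking $n$ and then $v_0$ polynomially large proves the lemma.

## Appendix B: Absence of crossings in the ramp spectrum

We prove Lemma 3. By continuity it suffices to take $g>0$. Put $p=|I_A-I_B-M|$ and $q=|I_A-I_B+M|$. As unordered pairs,

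$$
\{I_A-M_A,\ I_B+M_B\}=\{r,\ r+p\},\qquad\{I_A+M_A,\ I_B-M_B\}=\{m-r,\ m-r+q\}.
$$

We have $\boldsymbol\eta^2={\rm const}+2M_AM_B+\eta_A^+\eta_B^-+\eta_A^-\eta_B^+$. Hence $-\boldsymbol\eta^2+gr$ is tridiagonal. Up to a constant, its diagonal is $-2r(m-r)-(q-p)r+gr$. The two entries linking $r$ and $r+1$ have product $(r+1)(r+1+p)(m-r)(m-r+q)$.

On polynomials of degree at most $m$, consider

$$
\mathcal L=z(1-z)\partial_z^2+\big[(p+1)(1-z)-(q+1)z+gz(1-z)\big]\partial_z+gmz.
$$

In the basis $u_r=z^r(1-z)^{m-r}$, direct differentiation gives

$$
\mathcal Lu_r=r(r+p)u_{r-1}+(m-r)(m-r+q)u_{r+1}-\big[2r(m-r)+(q-p)r+(p+1)m-gr\big]u_r.
$$

The spectrum of a tridiagonal matrix depends only on its diagonal and on the products of opposite off-diagonal entries. The two operators therefore have the same spectrum up to a shift.

For each $a=0,\dots,m$, maximise

$$
\sum_{i<l}2\ln|z_i-z_l|+\sum_i\big[(p+1)\ln|z_i|+(q+1)\ln|1-z_i|+gz_i\big]
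$$

over $z_1<\dots<z_a<0<z_{a+1}<\dots<z_m<1$. The function tends to $-\infty$ at the boundary and at infinity, so a maximum exists. It satisfies

$$
\sum_{l\ne i}\frac2{z_i-z_l}+\frac{p+1}{z_i}+\frac{q+1}{z_i-1}+g=0. \tag{B1}
$$

For $F=\prod_i(z-z_i)$, Eq. (B1) says that $\mathcal LF$ vanishes at every $z_i$. Thus $F$ is an eigenfunction. Comparing coefficients of $z^m$ gives its eigenvalue,

$$
E_a=-m(m+p+q+1)+gm-g\sum_iz_i.
$$

Let $z$ and $y$ be the solutions for $a$ and $a+1$. We claim that $y_i\le z_i$ for all $i$. Otherwise, choose $i$ where $y_i-z_i$ has its positive maximum.

Since $y_{a+1}<0<z_{a+1}$, we have $i\ne a+1$. So $y_i$ and $z_i$ lie in the same interval, $(-\infty,0)$ or $(0,1)$. Also $y_i-y_l\ge z_i-z_l$ for every $l\neq i$, and both differences have the same sign. No term in Eq. (B1) is then larger for $y$ than for $z$, and two are strictly smaller. This is a contradiction.

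It follows that

$$
E_{a+1}-E_a=g\sum_i(z_i-y_i)\ge g|y_{a+1}|.
$$

Now sum Eq. (B1) for $y$ over $i\le a+1$. The mutual terms among these roots cancel, and every remaining term except $g$ is negative. Hence $(a+1)g\ge(p+1)/|y_{a+1}|$, which gives

$$
E_{a+1}-E_a\ge\frac1{a+1}\ge\frac1m.
$$

These $m+1$ distinct eigenvalues exhaust the spectrum.

## Appendix C: Control of a cube

We prove Lemma 4. Let $\mathfrak g$ be the complex Lie algebra generated on the cube by $K$, $D$ and the $n_j$. It is closed under adjoints. Finite products of the pulses (4) form the connected group whose Lie algebra is the anti-Hermitian part of $\mathfrak g$ [24]. It therefore suffices to show that $\mathfrak g$ contains $\mathfrak{sl}(\mathcal M_{N,S})$, extended by zero, for each stated sector.

*One-body operators.* Commutators of $K$ with the $n_j$ isolate $E_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ on each bond. Further commutators give all $E_{ij}$.

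By skew Howe duality [25], the $\mathcal M_{N,S}$ are pairwise inequivalent irreducible representations of the $E_{ij}$. In particular, on any set of sites the $E_{ij}$ and the identity generate, as an associative algebra, every operator commuting with number and spin.

*Two sites.* For any sites 1 and 2,

$$
[D,E_{12}+E_{21}]=2\big(|+\rangle\langle b|-|b\rangle\langle+|\big).
$$

Its joint eigencomponents under commutation with $D$ and $n_1$ are the transitions between $|b\rangle$ and $d_1^\dagger|0\rangle$ or $d_2^\dagger|0\rangle$, in each direction. They generate $\mathfrak{sl}(3)$ on these three singlet states, acting as zero on all other states of the two sites. In particular, $d_i^\dagger d_j\in\mathfrak g$ for all $i\ne j$.

*Conditioning on the other sites.* Let $\mathcal P$ be the space of even operators $P$ on the other $k-2$ sites such that $XP\in\mathfrak g$ for all $X$ in this $\mathfrak{sl}(3)$. It contains the identity. Since $\mathfrak{sl}(3)$ is simple, it is enough to check one nonzero $X$.

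For matrix units $\mathsf e_{ab}$ we have $[\mathsf e_{12}P,\mathsf e_{23}P']=\mathsf e_{13}PP'$, so $\mathcal P$ is closed under multiplication. The identity

$$
[d_1^\dagger d_3,\ d_3^\dagger d_2]=d_1^\dagger d_2\,(1-n_3)
$$

gives $n_3\in\mathcal P$. Commutators with one-body operators then put every $E_{ij}$ on the other sites in $\mathcal P$.

Thus $\mathcal P$ contains the projector onto a single spin multiplet with $N-2$ electrons and spin $S$. Such a multiplet exists under the hypothesis of the lemma. Consequently $\mathfrak{sl}(\mathcal H_0)\subset\mathfrak g$ for a three-dimensional subspace $\mathcal H_0\subset\mathcal M_{N,S}$.

*Enlargement.* Take a maximal $\mathcal H$ with $\mathcal H_0\subseteq\mathcal H\subseteq\mathcal M_{N,S}$ and $\mathfrak{sl}(\mathcal H)\subset\mathfrak g$. If $\mathcal H$ is a proper subspace, irreducibility gives an element of $\mathfrak g$ with a nonzero block from $\mathcal H$ to $\mathcal H^\perp$. The range of this block lies in $\mathcal M_{N,S}$.

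Under commutation with $\mathfrak{sl}(\mathcal H)$, such blocks transform as copies of the dual defining representation. Because $\dim\mathcal H\ge3$, this representation occurs in no other block. The block therefore belongs to $\mathfrak g$ by itself.

The submodule it generates contains all $|\psi\rangle\langle\phi|$ with $\phi\in\mathcal H$, for a fixed nonzero $\psi$ in its range. These operators and their adjoints generate $\mathfrak{sl}(\mathcal H\oplus\mathbb C\psi)$, contradicting maximality. Hence $\mathcal H=\mathcal M_{N,S}$.

## Appendix D: Typical states

We prove Lemma 2. Let $G_C$ be $G$ restricted to a cube, and write $f=f(T,\mu,0)$. Cutting bonds shows that $\|G-\sum_CG_C\|=O(V/\ell)$. It also shows that the free energy per site of a cube is within $O(1/\ell)$ of its limit.

*Positive temperature.* Let $\gamma_C$ be the Gibbs state of $G_C$. The operators $G_C$, $N_C$ and $S_C^z$ commute. Their limiting cumulant generating function per site is expressed through the free energy at shifted $(T,\mu,B)$, and is differentiable at the origin by regularity.

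Chernoff's bound then shows that $G_C/k$, $N_C/k$ and $S^z_C/k$ concentrate at $f+Ts$, $2\nu$ and $0$. Fixed deviations have probability exponentially small in $k$. The same holds for the total spin, since each multiplet has at most $k+1$ states and contains one with $S^z=S$. Taking the cube to be the whole box proves (i).

Let $\Pi$ be the spectral projector defined by

$$
G_C\le k(f+Ts+T\zeta/2),\qquad|N_C/k-2\nu|\le\zeta,\qquad S_C\le\zeta k.
$$

For large $k$, its rank is at most $e^{k(f+Ts+T\zeta/2)/T}\,{\rm Tr}\,e^{-G_C/T}\le e^{k(s+\zeta)}$. Also ${\rm Tr}\,\gamma_C(1-\Pi)\le e^{-c_\zeta k}$ for some $c_\zeta>0$.

The relative entropy $\mathcal S(\rho\|\bigotimes_C\gamma_C)$ is at most $2\|G-\sum_CG_C\|/T$. By superadditivity, the average of $\mathcal S(\rho_C\|\gamma_C)$ over cubes is $O(k/\ell)$. Monotonicity under the measurement of $\Pi$ gives

$$
\langle1-\Pi\rangle\le\frac{\mathcal S(\rho_C\|\gamma_C)+\ln2}{c_\zeta k}.
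$$

The average of the right side tends to zero as $\ell\to\infty$, proving (ii).

*Zero temperature.* Let $\Pi$ project onto $G_C\le k(f+\xi)$, with $\xi>0$ small. We have $G_C\ge k(f-O(1/\ell))$, while the average of $\langle G_C\rangle$ is at most $k(f+O(1/\ell))$. By Markov's inequality, the average of $\langle1-\Pi\rangle$ is $O(1/(\ell\xi))$.

On a joint eigenvector of $G_C$, $N_C$ and $S^z_C$ in the range of $\Pi$,

$$
\frac{(\mu'-\mu)N_C+BS_C^z}{k}\le f-f(0,\mu',B)+\xi+O(1/\ell)
$$

for all $\mu'$ and $B$. Take small fixed shifts of either sign in $\mu'$ or $B$, and then take $\xi$ small. Differentiability gives the required bounds on $N_C$ and $S_C^z$. Rotation invariance of $\Pi$ gives the bound on the total spin.

For any $T'>0$, the rank of $\Pi$ is at most

$$
\exp\big\{k\,[\,f-f(T',\mu,0)+\xi+O(1/\ell)\,]/T'\big\}.
$$

Since $s=0$, this is below $e^{k\zeta}$ when we choose $T'$ small, then $\xi$ small, then $\ell$ large. This proves (ii). Applying the bound on $N_C$ to the whole box proves (i), whose second statement is trivial for $s=0$.
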